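\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sm}{\mathsf{m}}

\begin{document}

\title{Universality of the crossover for characteristic polynomials of non-Hermitian random band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~and T.~Shcherbina found the limit of the second correlation function of characteristic polynomials for a Gaussian non-Hermitian band matrix with variance profile $(1-W^2\Delta)^{-1}$, including the critical regime $W\sim\sqrt N$. We find the limit of the correlation functions of every order. The entries need not be Gaussian, the profile is a general symmetric band profile on an interval, and the only condition on the bandwidth $W\le N$ is $W\to\infty$. At the threshold the limit is an exponential functional of Brownian motion on $U(k)$. It depends on the ensemble only through the effective resistance of the profile.
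\end{abstract}

\section{Introduction}\label{s:1}

We consider $N\times N$ non-Hermitian random band matrices (RBM) $H$ with independent complex entries such that
\begin{equation}\label{ent}
\E H_{xy}=\E H_{xy}^2=0,\qquad \E|H_{xy}|^2=J_{xy},\qquad \E|H_{xy}|^{2k}\le C_0J_{xy}^k .
\end{equation}
Here $k\ge2$ and $C_0$ are fixed. The profile $J$ has bandwidth $W\le N$ in the following sense.
\begin{itemize}
\item[(J1)] $J$ is symmetric, $\sum_yJ_{xy}=1$, $J_{xy}\le C_0W^{-1}e^{-|x-y|/C_0W}$, and $J_{xy}\ge 1/C_0W$ for $|x-y|\le W$.
\item[(J2)] $[1,N]$ can be split into intervals of length at least $W/C_0$ so that the matrix $|J_{x+1,y}-J_{xy}|$, restricted to those $x$ for which $x,x+1$ lie in one interval, has row and column sums at most $C_0/W$.
\end{itemize}
These conditions allow block tridiagonal profiles. They also allow convolutions with reflection at the ends,
\begin{equation}\label{conv}
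J_{xy}=\sum_{m\in\mathbb Z}\big(\mathsf j(x-y+2mN)+\mathsf j(x+y-1+2mN)\big),
\end{equation}
where $\mathsf j$ is an even probability distribution on $\mathbb Z$ which obeys the bounds of (J1) and has total variation $O(1/W)$. Examples of \eqref{conv} are the sharp band, with $\mathsf j$ uniform on $[-W,W]$, and $J=(1-W^2\Delta)^{-1}$ with the Neumann Laplacian $\Delta$. Neither positive definiteness nor translation invariance of $J$ is required.

The correlation functions of characteristic polynomials are
\[
\Theta_k(z_1,\dots,z_k)=\E\prod_{l=1}^k|\det(H-z_l)|^2,\qquad z_l=z+\zeta_l/\sqrt N,\quad |z|<1.
\]
We write $\zeta=\mathrm{diag}\{\zeta_1,\dots,\zeta_k\}$, $u=(1-|z|^2)^{1/2}$, and study
\begin{equation}\label{Phi}
\Phi_N(\zeta)=\frac{\Theta_k(z_1,\dots,z_k)}{\prod_{l=1}^k\Theta_k^{1/k}(z_l,\dots,z_l)}.
\end{equation}

For Hermitian RBM a transition at $W\sim\sqrt N$ was predicted in \cite{FM:91}. It is now known for eigenvectors and local statistics (see \cite{YY,ER,Dr,GR}) and for characteristic polynomials \cite{TSh:14,SS:17,TS:20}. For non-Hermitian matrices without band structure, $\Theta_k$ was analysed in \cite{AV} (Ginibre ensemble) and in \cite{Af} (iid entries).

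The works closest to this one are those of M.~and T.~Shcherbina. They treat $k=2$, Gaussian entries and $J=(1-W^2\Delta)^{-1}$. In \cite{SS:25} they show that $\Phi_N$ has the Ginibre limit for $\sqrt N\log N\ll W\le N^{1-\varepsilon_0}$ and a factorized limit for $N^{\varepsilon_0}\le W\ll\sqrt{N/\log N}$. In \cite{SS:26} they find the limit for $W\sim\kappa_*\sqrt N$. Their transfer operator exists because $J^{-1}$ is tridiagonal and the entries are Gaussian.

Very recently Han \cite{Han} established the transition for the eigenvalue statistics of the Gaussian periodic block tridiagonal model. His critical correlation functions involve a Brownian bridge on $U(k)$ and the functional that appears in \eqref{crit} below. That result concerns a finer object for one Gaussian model; it neither contains ours nor follows from it.

To state the result, define the effective resistance between the sites $1$ and $x$,
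\begin{equation}\label{res}
\mathsf R_x=(f,(1-J)^{-1}f),\qquad f=J(\delta_x-\delta_1).
\end{equation}
Fix a basis $\mathsf T_1,\dots,\mathsf T_{k^2}$ of Hermitian matrices with $\Tr\mathsf T_m\mathsf T_{m'}=\delta_{mm'}$. Let $\partial_m$ be the derivative along $Ue^{\ii s\mathsf T_m}$, and let $U(t)$ be the Brownian motion on $U(k)$ with generator $\frac12\sum\partial_m^2$, started from Haar measure.

\begin{theorem}\label{t:main}
Assume \eqref{ent}, (J1), (J2), and let $W\to\infty$. The following limits hold uniformly for $\zeta$ in compact sets.
\begin{itemize}
\item[(i)] If $W^2/N\to\infty$, then
\[
\Phi_N(\zeta)\to\prod_{j=1}^{k-1}j!\ \frac{\det\{e^{\zeta_l\bar\zeta_{l'}-|\zeta_l|^2/2-|\zeta_{l'}|^2/2}\}_{l,l'=1}^k}{\prod_{l<l'}|\zeta_l-\zeta_{l'}|^2}.
\]
\item[(ii)] If $W^2\asymp N$ and $\mathsf R_{\lceil sN\rceil}\to\varrho(s)$ for $s\in(0,1]$, then, with $t(s)=\varrho(s)/2u^2$,
\begin{equation}\label{crit}
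\Phi_N(\zeta)\to e^{-\Tr\zeta\zeta^*}\,\E\exp\int_0^1\Tr\big(U^*(t(s))\,\zeta\, U(t(s))\,\zeta^*\big)\,ds .
\end{equation}
\item[(iii)] If $W^2/N\to0$, then $\Phi_N(\zeta)\to\exp\{-\sum_l|\zeta_l-k^{-1}\Tr\zeta|^2\}$.
\end{itemize}
Every sequence of ensembles with $W\to\infty$ has a subsequence of one of these three types.
\end{theorem}

\begin{corollary}\label{c:conv}
Let $J$ be of the form \eqref{conv}, put $\mathsf D=\frac12\sum_yy^2\mathsf j(y)$, and assume $\mathsf D/N\to\kappa_*^2\in(0,\infty)$. Then \eqref{crit} holds with $\varrho(s)=s/\kappa_*^2$. For $k=2$ and $\zeta_2=-\zeta_1$ the limit is
\begin{equation}\label{A}
\frac12\int_{-1}^1(e^{\mathbb A}\mathbf 1)(x)\,dx,\qquad
\mathbb A=\frac1{2\kappa_*^2u^2}\,\frac d{dx}(1-x^2)\frac d{dx}+2|\zeta_1|^2(x-1),
\end{equation}
where $\mathbb A$ acts on functions bounded at $x=\pm1$.
\end{corollary}

For $J=(1-W^2\Delta)^{-1}$ one has $\mathsf D=W^2$. With Gaussian entries, \eqref{A} is then the case treated in \cite[Theorem 1.2]{SS:26}. The operator printed there has the potential $2x$ and the coefficient $1/8$ in place of $1/2$. The potential must be a misprint, since $\Phi_N(0)=1$. As for the coefficient, the transfer kernel of \cite{SS:26} gives an increment $U_{j+1}=U_je^{\ii A}$ the weight $e^{-u^2W^2\Tr A^2}$, and this leads to $1/2$. We do not use the results of \cite{SS:25,SS:26}.

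Periodic and non-symmetric profiles, real entries, and the edge $|z|=1$ are not covered.

We take from \cite{Af,SS:25} the Grassmann representation, and from \cite{SS:25} the polar coordinates and the use of H\"older's inequality together with analyticity in $\zeta$. The spectral analysis of a transfer operator is replaced by a convergent expansion with a small/large field decomposition. Expansions of this general kind were applied to the density of states of Hermitian RBM in \cite{DPS}.

Section \ref{s:2} approximates $J$ by a piecewise constant profile and derives an integral representation whose quadratic part is real and positive. Section \ref{s:3} expands in the rest of $J$ and in the higher cumulants of the entries. Section \ref{s:4} sums the expansion by a one-dimensional recursion and proves the theorem.

The letters $C,c$ stand for positive constants independent of $N,W$ and locally uniform in $|z|<1$. We always take $W$ large. For a $k\times k$ matrix, $|X|$ is the Hilbert--Schmidt norm, and $\Re X,\Im X$ are the Hermitian matrices with $X=\Re X+\ii\Im X$.

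\section{Integral representation and preliminary analysis}\label{s:2}

\subsection{Scales and approximation of the profile}

Put $M=W^\varepsilon$ and $\lambda=M^{1/20}$. The fixed number $\varepsilon>0$ is so small that the finitely many errors of the form $M^CW^{-1/2}$ met below are less than $W^{-1/3}$. We use three nested partitions of $[1,N]$ into intervals.
\begin{itemize}
\item \emph{Cells} have length between $W/M$ and $3W/M$ and refine the partition in (J2).
\item \emph{Blocks} $b$ have length between $W/5$ and $W/2$.
\item \emph{Segments} $I_1,\dots,I_n$ have length between $L$ and $3L$. Here $L=W\log^4W$ if $N\ge W\log^5W$, so that $n\to\infty$. Otherwise $L=N$ and $n=1$.
\end{itemize}
We write $x\sim y$ if the cells of $x$ and $y$ are at distance at most $W\log^2W$. Let $P$ be the operator of averaging over cells and $\bar J=PJP$. Let $b(x)$ be the block of $x$ and $\bar f_b$ the average of $f$ over $b$. With a small fixed $\mu>0$, set
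\[
\mathcal E(f)=\sum_x|f_x-\bar f_{b(x)}|^2+W\sum_b|\bar f_{b+1}-\bar f_b|^2,\qquad
[G]=\max_x\sum_y(|G_{xy}|+|G_{yx}|)e^{\mu|x-y|/W}.
\]
The norm $[\,\cdot\,]$ is submultiplicative. Passing from $x$ to $y$ through the averages over the intermediate blocks, and using (J1), we get
\begin{equation}\label{path}
\sum_{x,y}|G_{xy}||f_x-f_y|^2\le C[G]\,\mathcal E(f),\qquad (f,(1-J)f)\asymp\mathcal E(f).
\end{equation}
Let $g,g'$ be probability vectors bounded by $CW^{-1}e^{-c|\cdot-x|/W}$ and $CW^{-1}e^{-c|\cdot-x'|/W}$. The same argument gives $|(g-g',f)|^2\le C(W+|x-x'|)W^{-2}\mathcal E(f)$, that is,
\begin{equation}\label{dual}
(g-g',(1-J)^{-1}(g-g'))\le C(W+|x-x'|)/W^2.
\end{equation}
Moreover, $(f,(1+J)f)\ge cW^{-1}\sum_b\sum_{x,y\in b}|f_x+f_y|^2\ge c'(f,f)$. So we can fix $\gamma\in(0,1)$ such that $\Gamma=\bar J+\gamma$ satisfies $c\le\Gamma\le2$ on $\mathrm{Ran}\,P$. On this space define
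\begin{equation}\label{K}
K=(1+\gamma)^2\Gamma^{-1}-(1+\gamma)=(1-\bar J)+T^2,\qquad T=(1-\bar J)\Gamma^{-1/2}.
\end{equation}
Operators on $\mathrm{Ran}\,P$ are identified with $N\times N$ matrices that vanish on $\mathrm{Ker}\,P$. Since $T$ annihilates constants, a local version $K'\ge0$ of $K$ is given by
\begin{equation}\label{e}
(f,K'f)=\sum_xe_x(f),\qquad e_x(f)=\frac12\sum_{y\sim x}\bar J_{xy}|f_x-f_y|^2+\Big|\sum_{y\sim x}T_{xy}(f_y-f_x)\Big|^2 .
\end{equation}

\begin{lemma}\label{l:J}
We have $[T]\le CM$ and $[J-\bar J]=o(1)$. On $\mathrm{Ran}\,P$, $(f,K'f)=(1+o(1))(f,Kf)\asymp\mathcal E(f)$. Put $\Gamma'=(1+\gamma)^2(K'+1+\gamma)^{-1}$ and $F_{xy}=(J-\bar J)_{xy}\mathbf 1_{x\sim y}$. Then
\begin{equation}\label{dec}
J=\Gamma'-\gamma P+F+F',\qquad [F']\le W^{-20},
\end{equation}
\begin{equation}\label{F}
PFP=0,\qquad |F_{xy}|\le C/W,\qquad \sum_y|F_{xy}|\le C/M,\qquad\Big|\sum_yF_{xy}\Big|\le W^{-20}.
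\end{equation}
\end{lemma}

\begin{proof}
By (J2), the absolute row and column sums of $(1-P)J$ are $O(1/M)$. Hence the same holds for $J-\bar J=(1-P)J+PJ(1-P)$. Together with (J1) and $(J-\bar J)\mathbf 1=0$, this gives \eqref{F}. By Cauchy--Schwarz it also gives $[J-\bar J]\le CM^{-1/2}$.

To bound $T$ we use the Combes--Thomas argument \cite{CT}. If $\varphi$ is constant on cells and $|\varphi_x-\varphi_y|\le4\mu(1+|x-y|/W)$, then $\|e^\varphi\Gamma e^{-\varphi}-\Gamma\|\le C\mu$. For small $\mu$ the binomial series for $\Gamma^{-1/2}$ in powers of $1-\Gamma/2$ therefore converges after conjugation by $e^\varphi$, and $\|e^\varphi Te^{-\varphi}\|\le C$. As $T_{xy}$ is constant on pairs of cells, $|T_{xy}|\le CMW^{-1}e^{-4\mu|x-y|/W}$.

Thus $[T]\le CM$, and $[K-K']$ is smaller than any power of $W$. By the Neumann series the same is true of $[\Gamma-\Gamma']$, which proves \eqref{dec}. Finally, $K\asymp1-\bar J$, and $K-K'$ is symmetric with zero row sums. So the comparison of the forms follows from \eqref{path}.
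\end{proof}

\subsection{Grassmann integral}

For $k\times k$ matrices $\alpha,\beta$ put
\[
\Theta(\alpha,\beta)=\E\det\big((z+\alpha)\otimes1-1\otimes H\big)\det\big((\bar z+\beta)\otimes1-1\otimes H^*\big),
\]
so that $\Theta_k(z_1,\dots,z_k)=\Theta(\zeta/\sqrt N,\zeta^*/\sqrt N)$. Attach to each site a Grassmann vector $\Psi_x=(\psi_{xl},\psi'_{xl})_{l=1}^k$ and its partner $\bar\Psi_x$. Define
\[
\chi_{xy}=\sum_l\bar\psi_{xl}\psi_{yl},\quad \chi'_{xy}=\sum_l\bar\psi'_{yl}\psi'_{xl},\quad
\sm_{x,ll'}=-\bar\psi_{xl}\psi'_{xl'},\quad \sm'_{x,ll'}=\bar\psi'_{xl'}\psi_{xl}.
\]
Then $\chi_{xy}\chi'_{xy}=\sm_x\cdot\sm'_y:=\sum_{l,l'}\sm_{x,ll'}\sm'_{y,ll'}$. Since $\chi_{xy}^{k+1}=(\chi'_{xy})^{k+1}=0$, \eqref{ent} gives
\[
\E\exp\{-H_{xy}\chi_{xy}-\bar H_{xy}\chi'_{xy}\}=\exp\{J_{xy}\,\sm_x\cdot\sm'_y+\mathcal C_{xy}\}.
\]
Here $\mathcal C_{xy}$ is a combination of the monomials $\chi_{xy}^j(\chi'_{xy})^{j'}$, $j+j'\ge3$, with coefficients $O(J_{xy}^{(j+j')/2})$. Put
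\[
\mathcal K_{xy}=(F+F')_{xy}\,\sm_x\cdot\sm'_y+\mathcal C_{xy},\qquad \nu=1+1/\gamma,\qquad c_*=2u^2/(\nu-2u^2).
\]
Fix a small $\delta>0$. For a $k\times k$ matrix $q$ let $d(q)=\dist(q,uU(k))$. Let $r(q)=c_*(q-uV)$ if $d(q)\le\delta$, where $V$ is the unitary polar factor of $q$, and $r(q)=0$ otherwise. For two matrices $q,\xi$ define
\begin{gather*}
X=q+r+\ii\xi,\qquad X'=q^*+r^*+\ii\xi^*,\qquad
\mathcal Q=\begin{pmatrix}z+\alpha&-X\\X'&\bar z+\beta\end{pmatrix},\\
v=\Tr XX'-ku^2+\nu\,\Tr(\xi-\ii r)(\xi^*-\ii r^*).
\end{gather*}
A subscript $x$ on these quantities means evaluation at $(q_x,\xi_x)$.

\begin{proposition}\label{p:IR}
With a constant $C_N$ independent of $\alpha,\beta$,
\begin{equation}\label{IR}
\Theta(\alpha,\beta)=C_N\int dq\,d\xi\ e^{-\sum_x(e_x(q)+v_x)}\int e^{\sum_{x,y}\mathcal K_{xy}}\prod_xe^{\bar\Psi_x\mathcal Q_x\Psi_x}\,d\Psi_x .
\end{equation}
Here $q,\xi$ run over the complex $k\times k$ matrix fields that are constant on cells.
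\end{proposition}

\begin{proof}
Write the determinants as Grassmann integrals, average, and use \eqref{dec}. Linearize the term $\Gamma'-\gamma P$ by independent complex Gaussian fields $Q$ and $\xi$ whose entries have covariances $\Gamma'$ and $\gamma P$. The off-diagonal blocks of the site matrix are then $-(Q_x+\ii\xi_x)$ and $Q_x^*+\ii\xi_x^*$. With $Q=(1+\gamma)q$ the Gaussian weight is
\[
\exp\Big\{-\sum_x\big(e_x(q)+(1+\gamma)|q_x|^2+\gamma^{-1}\Tr\xi_x\xi_x^*\big)\Big\}.
\]
For fixed $q$ the integrand is a polynomial times a Gaussian in the real coordinates of $\xi$. So we may shift $\xi\to\xi+\ii(\gamma q-r)$, $\xi^*\to\xi^*+\ii(\gamma q-r)^*$. This produces $X,X'$ and turns the on-site part of the exponent into $v+ku^2$.
\end{proof}

The purpose of the shift by $r$ is to make the quadratic part of the exponent real. Let $D=\det\mathcal Q$ and $\hat D=\prod_{j=1}^{2k}\max\{\varsigma_j,1/2\}$, where $\varsigma_j$ are the singular values of $\mathcal Q$. Every minor of $\mathcal Q$ is at most $4^k\hat D$ in modulus, and $\log\hat D$ is a Lipschitz function of $\mathcal Q$. Put $d=d(q)+|\xi|$ and $\mathsf l(\alpha,\beta)=\bar z\Tr\alpha+z\Tr\beta$.

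\begin{lemma}\label{l:site}
Let $\delta$ be small enough, and let $\alpha,\beta$ be small.

(a) Let $q=u+h+\ii a$ and $\xi=h'+\ii a'$ with small Hermitian $h,a,h',a'$, and put $\mathfrak h=(1+c_*)h+\ii h'$. Up to terms of third order in $(h,a,h',a',\alpha,\beta)$,
\[
v-\log D+\mathsf l(\alpha,\beta)=v^{(2)}-y(\mathfrak h;\alpha,\beta),
\]
where
\begin{align*}
v^{(2)}&=2u^2(1+c_*)|h|^2+(\nu-2u^2)|h'|^2+\nu|a'|^2,\\
y(\mathfrak h;\alpha,\beta)&=\Tr\big\{u^2\alpha\beta-\tfrac12\bar z^2\alpha^2-\tfrac12z^2\beta^2-2u\mathfrak h(\bar z\alpha+z\beta)\big\}.
\end{align*}

(b) For all $q,\xi$ we have $\mathrm{Re}\,v-\log\hat D|_{\alpha=\beta=0}\ge cd^2$.

(c) For all $q,\xi$ we have $\log\hat D-\mathrm{Re}\,\mathsf l(\alpha,\beta)\le\log\hat D|_{\alpha=\beta=0}+C(|\alpha|+|\beta|)(|\alpha|+|\beta|+d)$.
\end{lemma}

\begin{proof}
(a) To first order $r=c_*h$ and $X'X-u^2=2u\mathfrak h$. At $\alpha=\beta=0$ we have $D=\det(1+X'X-u^2)$. So, up to third order,
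\[
v-\log D=2u^2\Tr\mathfrak h^2+\nu\Tr(h'-\ii c_*h)^2+\nu|a'|^2 .
\]
This equals $v^{(2)}$ because $\nu c_*=2u^2(1+c_*)$. For the terms containing $\alpha,\beta$, expand $\log\det\mathcal Q$ to second order at the unitary matrix $\left(\begin{smallmatrix}z&-u\\u&\bar z\end{smallmatrix}\right)$.

(b) First put $r=0$. Then $\mathrm{Re}\,v=|q|^2+|\xi|^2/\gamma-ku^2$ and $\frac12\Tr\mathcal Q\mathcal Q^*=k|z|^2+|q|^2+|\xi|^2$. The inequality $\log\max\{\varsigma,1/2\}\le(\varsigma^2-1)/2-(\varsigma-1)^2/6$ gives
\[
\mathrm{Re}\,v-\log\hat D\ge(\gamma^{-1}-1)|\xi|^2+\tfrac16\dist^2(\mathcal Q,U(2k)).
\]
At $\xi=0$ the singular values of $\mathcal Q$ are the eigenvalues of $(|z|^2+q^*q)^{1/2}$, each taken twice. Hence $\dist(\mathcal Q,U(2k))\ge cd(q)-C|\xi|$, and (b) follows for $r=0$.

Now let $d(q)\le\delta$. By the $U(k)\times U(k)$ invariance we may take $q=u+h$. There is $\delta_1>0$, independent of $\delta$, such that (b) follows from (a) for $|\xi|\le\delta_1$. For $|\xi|>\delta_1$, the presence of $r$ changes the left side by $O(\delta)$. This is harmless if $\delta\ll\delta_1^2$.

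(c) For small $d$ we have $\hat D=|D|$ and use Taylor's formula. Otherwise we use the Lipschitz property.
\end{proof}

\subsection{Concentration near $uU(k)$}

Let $\bar q_b=U_bR_b$, $R_b>0$, be the polar decomposition of the block average of $q$. For $x\in b$ write
\begin{equation}\label{gauge}
q_x=U_b(u+p_x),\qquad \xi_x=U_bp'_x,\qquad U_{b+1}=U_be^{\ii A_b},\quad A_b=A_b^*,\quad\|A_b\|<\pi .
\end{equation}
(The last block has no variable $A_b$.) The new variables are $U_1$ and $\phi=(p,p',A)$. The vector $\phi$ lies in the real linear space defined by $\sum_{x\in b}\Im p_x=0$ for all $b$, with the norm
\[
\|\phi\|^2=\sum_x(|p_x|^2+|p'_x|^2)+W\sum_b|A_b|^2 .
\]
We use \eqref{gauge} to define $q,\xi$ for every $\phi$ in this space. Let $\phi_i$ be the part of $\phi$ that belongs to $I_i$.

We have $dq\,d\xi=\mathrm{const}\cdot\prod_i\mathcal J_i\,d\phi\,dU_1$, where $dU_1$ is Haar measure. The factor $\mathcal J_i$ is the product, over $b\subset I_i$, of the Jacobian of the polar decomposition (a polynomial in $R_b$, see \cite{Hua}) and the bounded density of Haar measure in the coordinate $A_b$. We normalize it to be $1$ at $\phi=0$. We also include in it the indicators of $R_b>0$ and $\|A_b\|<\pi$ for the blocks of $I_i$ and for the next block.

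Put $h=\Re p$, $h'=\Re p'$, $a'=\Im p'$ and $a_x=\Im p_x+u\sum_{b<b(x)}A_b$. Define
\[
S_i=\sum_{x\in I_i}\big(e_x(q)+\mathrm{Re}\,v_x-\log\hat D_x|_{\alpha=\beta=0}\big),\qquad
S_i^{(2)}=\sum_{x\in I_i}\big(e_x(h)+e_x(a)+v^{(2)}_x\big).
\]

\begin{lemma}\label{l:coer}
We have $S_i^{(2)}\ge c\|\phi_i\|^2$. If $\mathcal J_i\ne0$, then also $S_i\ge c\|\phi_i\|^2$. Moreover, $\sum_iS_i^{(2)}=(\phi,\mathcal H\phi)$ with $c\le\mathcal H\le C$.
\end{lemma}

\begin{proof}
By (J1) and \eqref{e},
\[
\sum_{x\in b}e_x(f)\ge c\sum_{x\in b}|f_x-\bar f_b|^2+cW|\bar f_{b+1}-\bar f_b|^2 .
\]
Taking $f=a$ gives the first claim. If $\mathcal J_i\neq0$, then $|\bar q_b-uU_b|=d(\bar q_b)\le d(q_x)+|q_x-\bar q_b|$ for $x\in b\subset I_i$. Therefore
\[
|p_x|\le2|q_x-\bar q_b|+d(q_x),\qquad |A_b|\le\tfrac\pi2|U_{b+1}-U_b|\le C\big(d(\bar q_b)+|\bar q_{b+1}-\bar q_b|\big).
\]
The second claim now follows from Lemma \ref{l:site}(b). The upper bound on $\mathcal H$ follows from Lemma \ref{l:J}.
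\end{proof}

The operator $\mathcal H$ acts separately and identically on the $k^2$ components of the Hermitian matrices in the basis $\mathsf T_m$. It does not couple $(\Im p,A)$ with $(h,h',a')$, and its range is $O(W\log^2W)$. Choose a polynomial $\Lambda$ in $\mathcal H$ of degree $O(\log W)$ with $\|\Lambda-\mathcal H^{-1/2}\|\le W^{-10}$. Its range is $O(W\log^3W)$. Substituting $\phi=\Lambda\omega$, we get
\[
\|\omega\|^2=\sum_i(S^{(2)}_i-\epsilon_i),\qquad \epsilon_i=(\omega_i,(\Lambda\mathcal H\Lambda-1)\omega).
\]
From now on $\EE$ is the expectation with respect to the normalized measure $e^{-\|\omega\|^2}d\omega$. The vectors $\omega_i$ are independent, and each has $O(M\log^5W)$ coordinates.

For a set $B$ of indices let $B^+=\{j:\dist(j,B)\le1\}$, and write $i^+=\{i\}^+$. The part of $\phi$ within distance $3W\log^2W$ of $I_i$ depends only on $\omega_{i^+}$, and its norm is at most $C\|\omega_{i^+}\|$. Also $|\epsilon_i|\le W^{-9}\|\omega_{i^+}\|^2$.

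Call $I_i$ \emph{large} if $\|\omega_{i^+}\|^2>M^{5/4}$, and \emph{small} otherwise. Set $\Upsilon_i=1$ for small segments and
\[
\Upsilon_i=\exp\big\{(S_i^{(2)}-S_i)_+\mathbf 1_{\mathcal J_i\ne0}+M^{-1/3}\|\omega_{i^+}\|^2\big\}
\]
for large ones. Put also
\[
\Xi_i=1+L^{-1/2}\Big|\sum_{x\in I_i}\mathfrak h_x\Big|+W^{3/2}L^{-1}\sum_{b\subset I_i}|A_b| .
\]

\begin{lemma}\label{l:large}
For every fixed $C_1$ there is $C$ such that $\EE\prod_{i\in B}e^{C_1\Xi_i}\Upsilon_i\le C^{|B|}$ for all $B\subset\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal J_i\ne0$ for all $i$ in a set $B''$. Apply Lemma \ref{l:coer} to $S_i$ for $i\in B''$ and to $S_i^{(2)}$ for $i\notin B''$. This gives
\[
\sum_{i\in B''}(S_i^{(2)}-S_i)\le(\phi,\mathcal H\phi)-c\|\phi\|^2\le(1-c_1)\|\omega\|^2 .
\]
The hypothesis and the left side involve only the $\omega_j$ with $j\in (B'')^+$. So we may set the other $\omega_j$ equal to zero on the right.

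Let $B'$ be the set of large segments in $B$. Then $\|\omega_{(B')^+}\|^2\ge M^{5/4}|B'|/3$. With $p_0=1+c_1/4$ we obtain
\[
\prod_{i\in B}\Upsilon_i^{p_0}\le\exp\big\{(1-c_1/4)\|\omega_{(B')^+}\|^2-c_1M^{5/4}|B'|/12\big\}.
\]
For fixed $B'$ the expectation of the right side is at most $1$, because $M\log^5W\ll M^{5/4}$. Summing over $B'$ gives $\EE\prod_{i\in B}\Upsilon_i^{p_0}\le2^{|B|}$.

Since $\|\Lambda\|\le C$, all exponential moments of $\Xi_i$ are bounded; for the last term of $\Xi_i$ use Jensen's inequality. The $\Xi_i$ with $i$ in one residue class modulo $3$ are independent. H\"older's inequality finishes the proof.
\end{proof}

\section{Expansion in the remaining interaction}\label{s:3}

In this section $|\alpha|,|\beta|\le\rho L^{-1/2}$, and the constants are uniform for $\rho$ in any bounded interval. The norm of a Grassmann polynomial is the sum of the moduli of its coefficients.

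Call a site $x$ \emph{good} if $d_x\le\delta$, and \emph{bad} otherwise. For good $x$ we have $|D_x|=\hat D_x$, and we define
\[
\Pi_xG=D_x^{-1}\int G\,e^{\bar\Psi_x\mathcal Q_x\Psi_x}d\Psi_x .
\]
For bad $x$ put $\Pi_x=0$. The $\Pi_x$ are bounded commuting projections, analytic in $\alpha,\beta$.

Let $\mathcal K^0_{xy}=(F_{xy}\sm_x\cdot\sm'_y+\mathcal C_{xy})\mathbf 1_{x\sim y}$. We center these terms as in Hoeffding's decomposition \cite{Hoe}:
\begin{equation}\label{Hoef}
\sum_{x,y}\mathcal K_{xy}=\sum_i\varkappa_i+\sum_x\mathsf p_x+\sum_{x<y}\mathsf e_{xy}+\sum_{x,y}\mathsf t_{xy},
\end{equation}
where
\begin{align*}
\varkappa_i&=\sum_{x\in I_i}\Big(\Pi_x\mathcal K^0_{xx}+\sum_{y\ne x}\Pi_x\Pi_y\mathcal K^0_{xy}\Big),&
\mathsf e_{xy}&=(1-\Pi_x)(1-\Pi_y)(\mathcal K^0_{xy}+\mathcal K^0_{yx}),\\
\mathsf p_x&=(1-\Pi_x)\Big(\mathcal K^0_{xx}+\sum_{y\ne x}\Pi_y(\mathcal K^0_{xy}+\mathcal K^0_{yx})\Big),&
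\mathsf t_{xy}&=\mathcal K_{xy}-\mathcal K^0_{xy}.
\end{align*}
Let $\varkappa_i^0$ be the value of the number $\varkappa_i$ at $q\equiv u$, $\xi=0$, $\alpha=\beta=0$.

\begin{lemma}\label{l:terms}
We have $\|\mathsf e_{xy}\|\le C/W$, $\|\mathsf p_x\|+\sum_y\|\mathsf e_{xy}\|\le C/M$ and $|\varkappa_i|\le CL/W$. Moreover,
\begin{equation}\label{pin}
\sum_{x\in I_i}\|\mathsf p_x\|^2\le CM^{-2}\log^4W\,(1+\|\omega_{i^+}\|^2).
\end{equation}
If $I_i$ is small, then $|\varkappa_i-\varkappa_i^0|\le W^{-1/3}$.
\end{lemma}

\begin{proof}
The bounds on $\mathsf e_{xy}$ follow from \eqref{F} and $\|\mathcal C_{xy}\|\le CJ_{xy}^{3/2}$. For $x\ne y$ the cubic terms of $\mathcal C_{xy}$ are odd in the variables of each of the two sites. So $\Pi_x\mathcal C_{xy}$ and $\Pi_y\mathcal C_{xy}$ are $O(J_{xy}^2)$.

The matrices $\Pi_x\sm_x$ and $\Pi_x\sm'_x$ are constant on cells, and $PFP=0$. Hence
\[
\varkappa_i=\sum_{x\in I_i}\Big(F_{xx}\big(\Pi_x(\sm_x\cdot\sm'_x)-\Pi_x\sm_x\cdot\Pi_x\sm'_x\big)+\Pi_x\mathcal C_{xx}+\sum_{y\sim x,\,y\ne x}\Pi_x\Pi_y\mathcal C_{xy}\Big).
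\]
Each summand is $O(1/W)$. When the sites involved are good, it is a Lipschitz function of the fields and of $\alpha,\beta$ with constant $O(1/W)$. It is also invariant under a common unitary rotation. This gives both claims on $\varkappa_i$.

Next, the row sums of $F$ are negligible by \eqref{F}. The differences $\Pi_y\sm_y-\Pi_x\sm_x$ and $\Pi_y\sm'_y-\Pi_x\sm'_x$ are bounded by $C\min\{1,|q_x-q_y|+d_x+d_y\}$. Thus
\[
\|\mathsf p_x\|\le C/W+C\sum_y|F_{xy}|\min\{1,|q_x-q_y|+d_x+d_y\}.
\]
Here $d_x\le|p_x|+|p'_x|$ and $|q_x-q_y|\le|p_x|+|p_y|+\sum|A_b|$, the sum being over the $O(\log^2W)$ blocks between $x$ and $y$. Cauchy--Schwarz and \eqref{F} give \eqref{pin}.
\end{proof}

Expand the exponential of the last three sums in \eqref{Hoef}. The terms are indexed by multigraphs $\mathsf g$ on $[1,N]$ made of \emph{pins} $\mathsf p_x$, \emph{edges} $\mathsf e_{xy}$ and \emph{long edges} $\mathsf t_{xy}$. We use the letter $\mathsf g$ also for the corresponding product, divided by the factorials of the multiplicities.

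Let $Y\subset\{1,\dots,n\}$ be an interval and $I_Y=\bigcup_{i\in Y}I_i$. We say that $\mathsf g$ \emph{links} $Y$ if it lives on $I_Y$ and each boundary between two consecutive segments of $Y$ is crossed by an edge or a long edge. The empty graph links $Y$ exactly when $|Y|=1$. Define
\begin{gather*}
\mathcal B_i=\mathcal J_i\exp\Big\{S_i^{(2)}-\epsilon_i+\varkappa_i-\varkappa_i^0-\sum_{x\in I_i}\big(e_x(q)+v_x+\mathsf l(\alpha,\beta)\big)\Big\},\\
w_Y(\alpha,\beta)=\prod_{i\in Y}\mathcal B_i\sum_{\mathsf g\ \mathrm{links}\ Y}\int\mathsf g\prod_{x\in I_Y}e^{\bar\Psi_x\mathcal Q_x\Psi_x}d\Psi_x .
\end{gather*}
In $w_Y$ the fields are computed from \eqref{gauge} with $U_b=1$ in the first block of $Y$. Thus $w_Y$ depends only on $\omega_{Y^+}$.

All our constructions are covariant under $(q,\xi)\to(VqV'^*,V\xi V'^*)$, $(\alpha,\beta)\to(V\alpha V^*,V'\beta V'^*)$ with unitary $V,V'$. Indeed, $\chi_{xy}$ and $\chi'_{xy}$ are invariant under the corresponding rotations of $\psi$ and $\psi'$. Cutting each graph at the boundaries that it does not cross, we obtain from \eqref{IR}
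\begin{equation}\label{part}
\Theta(\alpha,\beta)=C'_Ne^{N\mathsf l(\alpha,\beta)}\int dU_1\ \EE\sum\prod_Yw_Y(U_Y^*\alpha U_Y,\beta).
\end{equation}
The sum is over the partitions of $\{1,\dots,n\}$ into intervals $Y$, and $U_Y$ is the matrix $U_b$ of the first block of $Y$. The Gaussian approximation of these weights is
\[
w^0_{\{i\}}=\exp\sum_{x\in I_i}y(\mathfrak h_x;\alpha,\beta),\qquad w_Y^0=0\quad(|Y|\ge2).
\]

\begin{proposition}\label{p:w}
Uniformly in $|\alpha|,|\beta|\le\rho L^{-1/2}$,
\[
|w^0_{\{i\}}-1|\le C\rho e^{C\Xi_i},\qquad |w_Y-w_Y^0|\le(C/\lambda)^{|Y|}\prod_{i\in Y}e^{C\Xi_i}\Upsilon_i .
\]
\end{proposition}

\begin{proof}
The first bound is immediate. We prove the second in two steps.

\emph{Step 1: the empty graph.} Let $\hat w_i=|\mathcal B_i|\prod_{x\in I_i}\hat D_x$. On a small segment all the relevant $p_x,p'_x,A_b$, and the differences of the $U_b$, are $O(M^2W^{-1/2})$. In particular all the relevant sites are good. By Lemma \ref{l:site}(a) and $[T]\le CM$, the Taylor remainders in the exponent are $O(M^CW^{-3/2})$ per site. Using also Lemma \ref{l:terms}, we get
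\begin{equation}\label{small}
\mathcal B_i\prod_{x\in I_i}D_x=w^0_{\{i\}}(1+O(W^{-1/4})),\qquad \hat w_i\le2|w^0_{\{i\}}|.
\end{equation}
On a large segment either $\hat w_i=0$, or Lemmas \ref{l:site}(c) and \ref{l:terms} give
\[
\log\hat w_i\le S_i^{(2)}-S_i+W^{-9}\|\omega_{i^+}\|^2+C\log^5W\,(1+\|\omega_{i^+}\|).
\]
As $\|\omega_{i^+}\|>M^{5/8}$, it follows that
\begin{equation}\label{big}
\hat w_i\le\lambda^{-1}\Upsilon_i\exp\{-M^{-1/2}\|\omega_{i^+}\|^2\},\qquad \Upsilon_i\ge\lambda .
\end{equation}
It now suffices to show that the non-empty graphs contribute to $|w_Y|$ at most
\begin{equation}\label{graphs}
\lambda^{-|Y|}\prod_{i\in Y}\hat w_i\exp\big\{1+M^{-1/2}\|\omega_{i^+}\|^2\mathbf 1_{I_i\ \mathrm{large}}\big\}.
\end{equation}

\emph{Step 2: non-empty graphs.} The Grassmann integral factorizes over the connected components of $\mathsf g$. A component gives zero if it has a good site that carries exactly one pin or one edge and nothing else, because $\Pi_x\mathsf p_x=\Pi_x\mathsf e_{xy}=0$. Call the other components \emph{admissible}.

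Assign to edges, long edges and pins the weights
\[
\mathsf a_{xy}=4^k\lambda^{1+|x-y|/L}\|\mathsf e_{xy}\|,\qquad
\mathsf a'_{xy}=4^k\lambda^{1+|x-y|/L}\|\mathsf t_{xy}\|,\qquad \mathsf b_x=\|\mathsf p_x\|.
\]
Let $\mathrm{wt}(\mathsf g)$ be the product of the weights divided by the factorials of the multiplicities. By Lemma \ref{l:terms}, \eqref{dec} and (J1),
\[
\mathsf a_{xy}\le C\lambda^2/W,\qquad\sum_y\mathsf a_{xy}\le C\lambda^2/M,\qquad\sum_y(\mathsf a'_{xy}+\mathsf a'_{yx})\le W^{-10}.
\]
The integral of a monomial at the site $x$ is zero or, up to sign, a minor of $\mathcal Q_x$. A component has at most one more vertex than it has edges of the two kinds. An edge of either kind crosses at most $1+|x-y|/L$ boundaries. Hence a component $\mathsf g_0$ that extends over $j$ consecutive segments contributes at most
\[
\lambda^{-j}\cdot4^k\lambda\,\mathrm{wt}(\mathsf g_0)\prod_{x\in\mathsf g_0}\hat D_x .
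\]
For a non-empty graph linking $Y$, the numbers $j$ add up to at least $|Y|$. So the non-empty graphs contribute at most
\[
\lambda^{-|Y|}\exp\{4^k\lambda\Sigma\}\prod_{i\in Y}\hat w_i,\qquad
\Sigma=\sum_{\mathsf g_0\subset I_Y\ \mathrm{admissible}}\mathrm{wt}(\mathsf g_0).
\]

To estimate $\Sigma$, we claim that the total weight of the graphs in which every component meets a given set $V$ of sites is at most $e^{|V|}$. We argue by induction on the number of available sites. Remove a site $x\in V$, choose the multiplicities of everything attached to it, and add its neighbours to $V$. This gives the bound
\[
e^{|V|-1}\exp\Big\{\mathsf b_x+e\sum_y(\mathsf a_{xy}+\mathsf a'_{xy}+\mathsf a'_{yx})\Big\}\le e^{|V|},
\]
as claimed. Consequently, the connected graphs that contain a given subgraph with $j$ vertices have total weight at most $e^j$ times the product of the weights in that subgraph.

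Every admissible component contains one of the following subgraphs:
\begin{enumerate}
\item a long edge;
\item a cycle of edges, possibly a double edge;
\item two pins at one site, or one pin at a bad site;
\item a path of edges, each of whose two ends carries a pin or is bad.
\end{enumerate}
Indeed, if the first two are absent, the component is a single site or a tree with at least two leaves. Cycles through a given site contribute at most $\sum_{j\ge2}e^j(\mathsf a^j)_{xx}\le C\lambda^4/WM$. Paths contribute at most $\sum_{j\ge1}e^{j+1}(f,\mathsf a^jf)\le C\lambda^2M^{-1}(f,f)$, where $f=(\mathsf b+\mathbf 1_{\rm bad})\mathbf 1_{I_Y}$. Therefore
\[
\Sigma\le C\sum_{x\in I_Y}\Big(\frac{\lambda^4}{WM}+\mathsf b_x^2+\frac{\lambda^2}M\mathbf 1_{x\ \mathrm{bad}}\Big).
\]
A small segment has no bad sites, and a large one has at most $C\|\omega_{i^+}\|^2$ of them. Now \eqref{pin} and $\lambda=M^{1/20}$ give \eqref{graphs}.
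\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:4}

We first compute the Gaussian quantities that determine the limit. Let $\mathfrak A_j$ and $\mathfrak H_j$ be one component, in the basis $\mathsf T_m$, of $\sum_{b\subset I_j}A_b$ and $\sum_{x\in I_j}\mathfrak h_x$. Write $\mathfrak A_{\ge j}=\sum_{i\ge j}\mathfrak A_i$, and similarly for other ranges of indices. Put
\[
\theta_j=\EE\mathfrak A_{\ge j}^2-\EE\mathfrak A_{>j}^2,\qquad
\theta'_j=\EE\mathfrak H_{\ge j}^2-\EE\mathfrak H_{>j}^2,\qquad \sigma^2=L/N,\qquad\upsilon^2=L/W^2 .
\]
All $o(\cdot)$ below are uniform in $j$.

\begin{lemma}\label{l:G}
We have $4u^2\theta'_j=|I_j|(1+o(1))$. If $n>1$, then $\theta_j\asymp\upsilon^2$. If in addition $N=O(W^2)$, then $2u^2\sum_{i<j}\theta_i=\mathsf R_x+o(1)$ for $x\in I_j$.
\end{lemma}

\begin{proof}
The covariance of $\phi$ is $\frac12\Lambda^2$. It is bounded above and below, and its range is $O(W\log^3W)$. So, for $n>1$, the covariance between sums taken on the two sides of a segment boundary is $O(W^{-1}\log^3W)=o(\upsilon^2)$ for $\mathfrak A$, and $O(W\log^3W)=o(L)$ for $\mathfrak H$. Hence
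\[
\theta_j=\EE\mathfrak A_j^2+o(\upsilon^2)\asymp\upsilon^2,\qquad
\theta'_j=\EE\mathfrak H_j\mathfrak H_{\ge1}+o(L),\qquad\sum_{i<j}\theta_i=\EE\mathfrak A_{<j}^2+o(1).
\]
The middle relation is trivial for $n=1$. Constant fields $h$ and $h'$ are eigenvectors of $\mathcal H$, and hence of $\Lambda$. Therefore
\[
\EE\mathfrak H_j\mathfrak H_{\ge1}=|I_j|\Big(\frac{1+c_*}{4u^2}-\frac1{2(\nu-2u^2)}+o(1)\Big)=\frac{|I_j|}{4u^2}(1+o(1)).
\]

Next, $u\mathfrak A_{<j}$ is a component of $(f,a)$, where $f$ is the difference of the uniform distributions on the first blocks of $I_j$ and of $I_1$. Thus $2u^2\EE\mathfrak A_{<j}^2=(1+o(1))(f,K'^{-1}f)$. By Lemma \ref{l:J} we may replace $K'^{-1}$ by $K^{-1}=(1-\bar J)^{-1}-(1+\gamma)^{-1}$. Since $(f,f)=O(1/W)$, the last term is negligible. By \eqref{path} and $[J-\bar J]=o(1)$ we may replace $\bar J$ by $J$. Finally, \eqref{dual} shows that $(f,(1-J)^{-1}f)=\mathsf R_x+o(1)$ and that both sides are bounded.
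\end{proof}

The first claim of the lemma and the definition of $y$ give
\begin{equation}\label{Gauss}
\log\EE\prod_{i\ge j}w^0_{\{i\}}-\log\EE\prod_{i>j}w^0_{\{i\}}=|I_j|\,\Tr\alpha\beta+o(L)(|\alpha|^2+|\beta|^2),
\end{equation}
where both logarithms are homogeneous quadratic polynomials in $\alpha,\beta$. Indeed, the left side equals
\[
|I_j|\,\Tr(u^2\alpha\beta-\tfrac12\bar z^2\alpha^2-\tfrac12z^2\beta^2)+2u^2\theta'_j\Tr(\bar z\alpha+z\beta)^2 .
\]

Assume now that $n>1$, and fix $m_0\ge2$. Let $\mathcal P$ be the algebra of polynomials in two traceless matrices $\zeta,\eta$, modulo terms of degree greater than $m_0$. Define
\[
(\tau_gf)(\zeta,\eta)=f(g^{-1}\zeta g,\eta),\qquad \mathfrak P=\int_{U(k)}\tau_g\,dg,\qquad
\mathcal L=\sum_m\frac{d^2}{ds^2}\tau_{\exp(\ii s\mathsf T_m)}\Big|_{s=0}.
\]
Give $\mathcal P$ a scalar product invariant under $\tau_g$, $g\in U(k)$. Then $\mathcal L$ is self-adjoint, vanishes on $\mathrm{Ran}\,\mathfrak P$, and is at most $-c$ on the orthogonal complement. Let $\mathcal V$ be multiplication by $\Tr\zeta\eta$. From here on the constants may depend on $m_0$.

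We introduce three complex parameters in the polydisc
\begin{equation}\label{disc}
|s|\le\rho/\sigma,\qquad|t|\le\rho W^{3/2}/L=\rho/(\upsilon\log^2W),\qquad|\vartheta|\le\lambda^{1/2}.
\end{equation}
Let $\mathsf M_Y$ be multiplication by the Taylor polynomial of $w^0_Y+\vartheta(w_Y-w^0_Y)$, taken at $\alpha=s\zeta/\sqrt N$, $\beta=s\eta/\sqrt N$. Put
\[
O_Y=\mathsf M_Y\tau_{g_Y},\qquad g_Y=\prod_{b\subset I_Y}e^{\ii tA_b},\qquad Z_j=\EE\sum\prod_YO_Y .
\]
The sum is over the partitions of $\{j,\dots,n\}$ into intervals, all products are ordered from left to right, and $Z_j=1$ for $j>n$. By \eqref{part}, at $s=t=\vartheta=1$ the Taylor polynomial of $\Theta(\zeta/\sqrt N,\eta/\sqrt N)$ is $C'_N\mathfrak PZ_1\mathbf 1$.

\begin{lemma}\label{l:rec}
If $\rho$ is a small enough constant, then $Z_j=(1+\mathcal G_j)Z_{j+1}$, where $\mathcal G_j$ is analytic in \eqref{disc} and
\[
\|\mathcal G_j\|\le1/2,\qquad\big\|\mathcal G_j|_{\vartheta=1}-\mathcal G_j|_{\vartheta=0}\big\|\le C\lambda^{-1/2}.
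\]
\end{lemma}

\begin{proof}
Let $O'_Y=O_Y-1$ if $|Y|=1$, and $O'_Y=O_Y$ otherwise. We have $\|\tau_{g_Y}-1\|\le\exp\{C\rho\sum_{i\in Y}\Xi_i\}-1$. So Proposition \ref{p:w} and Cauchy's estimates give
\[
\|O'_Y\|\le(C\rho)^{|Y|}\prod_{i\in Y}e^{C\Xi_i}\Upsilon_i ,
\]
with $C$ independent of $\rho\le1$.

Now $Z_j$ is the sum of $\EE\prod O'_Y$ over all families of disjoint intervals in $\{j,\dots,n\}$. Factors separated by two or more unused segments are independent. Let $\mathcal W_{jl}$ be the part of this sum over the families that begin at $j$, end at $l$, and have gaps of at most one segment. Then
\[
Z_j=Z_{j+1}+\sum_{l=j}^n\mathcal W_{jl}Z_{l+3}.
\]
There are at most $3^{l-j+1}$ such families, and each uses at least half of the segments in $\{j,\dots,l\}$. By Lemma \ref{l:large}, $\|\mathcal W_{jl}\|\le(C\rho)^{(l-j+1)/2}$. Set $\mathcal G_j=0$ for $j>n$ and
\begin{equation}\label{Gj}
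\mathcal G_j=\sum_{l=j}^n\mathcal W_{jl}(1+\mathcal G_{l+2})^{-1}\cdots(1+\mathcal G_{j+1})^{-1}.
\end{equation}
For small $\rho$, downward induction gives $\|\mathcal G_j\|\le1/2$ and $Z_j=(1+\mathcal G_j)Z_{j+1}$. The last claim is the Schwarz lemma in $\vartheta$.
\end{proof}

\begin{lemma}\label{l:step}
At $s=t=\vartheta=1$ there are numbers $\mathsf z_j=1+o(1)$ such that
\begin{equation}\label{step}
1+\mathcal G_j=\mathsf z_j\Big(1+\frac{\theta_j}2\mathcal L+\frac{|I_j|}N\mathcal V+\mathcal R_j^0+\mathcal R_j^1+\mathcal R_j^2\Big).
\end{equation}
Here $\|\mathcal R^0_j\|=o(\upsilon^2)$, $\|\mathcal R^1_j\|=o(\sigma\upsilon)$, $\|\mathcal R^2_j\|=o(\sigma^2)$, and $\mathfrak P\mathcal R^0_j=\mathcal R^0_j\mathfrak P=\mathcal R^1_j\mathfrak P=0$. The remainder $\mathcal R_j^m$ raises the degree by at least $m$.
\end{lemma}

\begin{proof}
Let $\mathcal G^{m,m'}$ be the coefficient of $s^mt^{m'}$ in $\mathcal G_j|_{\vartheta=1}$. It raises the degree by $m$, and
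\begin{equation}\label{Cauchy}
\|\mathcal G^{m,m'}\|\le(\sigma/\rho)^m(\upsilon\log^2W/\rho)^{m'}.
\end{equation}
It differs from the same coefficient at $\vartheta=0$ by at most $C\lambda^{-1/2}$ times the right side of \eqref{Cauchy}.

We use three properties of the operators $\mathcal W_{jl}$, which pass to $\mathcal G_j$ by \eqref{Gj}.
\begin{itemize}
\item They commute with multiplication by elements of $\mathrm{Ran}\,\mathfrak P$.
\item They commute with simultaneous unitary conjugation of $\zeta$ and $\eta$. This follows from the covariance of $w_Y$, because the law of $\phi$ is invariant under conjugation.
\item At $s=0$ they are averages of operators $\tau_g$ with complex weights.
\end{itemize}
By the third property $\mathcal G^{0,0}$ is a scalar, and $\mathfrak P\mathcal G^{0,m'}=\mathcal G^{0,m'}\mathfrak P=0$ for $m'\ge1$. We put $\mathsf z_j=1+\mathcal G^{0,0}$. The operator $\mathcal G^{0,1}$ is the derivative of $\tau$ along some matrix. By the second property this matrix can be averaged over conjugations, and so replaced by a multiple of the identity. Hence $\mathcal G^{0,1}=0$.

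Next, $\mathcal G^{1,m'}\mathbf 1$ is a conjugation invariant linear form in the traceless matrices $\zeta,\eta$, so it vanishes. By the first property $\mathcal G^{1,m'}\mathfrak P=0$. Also $\mathcal G^{1,0}=0$, since it is a multiplication operator.

It remains to find the terms of second order. At $\vartheta=0$ we have $Z_j=\EE\prod_{i\ge j}O_{\{i\}}$, with constant term $1$ and no linear terms in $s,t$. So the second order part of $\mathcal G_j|_{\vartheta=0}$ is that of $Z_j-Z_{j+1}$.
\begin{itemize}
\item The $st$ term vanishes, since $A$ and $\mathfrak h$ are independent and centered.
\item The $t^2$ term is $\frac12\theta_j\mathcal L$. No commutators appear, since different components of the $A_b$ are independent and have the same law.
\item The $s^2$ term is $N^{-1}|I_j|\mathcal V+o(\sigma^2)$, by \eqref{Gauss}.
\end{itemize}
Now put the remaining terms with $m=0$, $m=1$, $m\ge2$ into $\mathcal R_j^0$, $\mathcal R_j^1$, $\mathcal R_j^2$. Their bounds follow from \eqref{Cauchy} and the sentence after it. Indeed, $\sigma\to0$, while $\lambda^{-1/2}$ and $\upsilon$ are smaller than any negative power of $\log W$.
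\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
All estimates are locally uniform in $z$, and the claimed limits do not change when a multiple of the identity is added to $\zeta$. So we may replace $z$ by the mean of $z_1,\dots,z_k$ and assume $\Tr\zeta=0$. Passing to subsequences, we may treat the cases $n=1$ and $n\to\infty$ separately.

\emph{One segment.} Here $N<W\log^5W$, so we are in case (i). Apply Proposition \ref{p:w} with an arbitrary fixed $\rho$. Together with Lemma \ref{l:large}, \eqref{part} and \eqref{Gauss}, it gives
\[
\Theta(\alpha,\beta)=C'_Ne^{N\mathsf l(\alpha,\beta)}\Big(\int e^{N\Tr U^*\alpha U\beta}dU+o(1)\Big),\qquad|\alpha|,|\beta|\le\rho N^{-1/2}.
\]
Hence $\Phi_N(\zeta)\to e^{-\Tr\zeta\zeta^*}\int e^{\Tr U^*\zeta U\zeta^*}dU$. Now (i) follows from the Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}
\begin{equation}\label{HCIZ}
\int e^{\Tr U^*\zeta U\zeta^*}dU=\prod_{j=1}^{k-1}j!\ \frac{\det\{e^{\zeta_l\bar\zeta_{l'}}\}}{\prod_{l<l'}|\zeta_l-\zeta_{l'}|^2}.
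\end{equation}
From now on $n\to\infty$.

\emph{Normalization.} If $\alpha,\beta$ are multiples of the identity, the matrices $U_Y$ drop out of \eqref{part}. The proof of Lemma \ref{l:rec} then applies to the numbers $O_Y=w^0_Y+\vartheta(w_Y-w^0_Y)$. It gives
\[
\Theta(\alpha,\beta)=C'_Ne^{N\mathsf l(\alpha,\beta)}\prod_j(1+\mathcal G_j),\qquad|\alpha|,|\beta|\le\rho L^{-1/2},
\]
where $\log(1+\mathcal G_j)$ differs from \eqref{Gauss} by an analytic function of size $O(\lambda^{-1/2})$. On the polydisc of half the radius, that function is affine up to $O(\lambda^{-1/2}L(|\alpha|^2+|\beta|^2))$. Summing over $j$, we find a number $c_N$ such that, for bounded $\zeta_0\in\mathbb C$,
\begin{equation}\label{norm}
\log\frac{\Theta_k(z+\zeta_0/\sqrt N,\dots,z+\zeta_0/\sqrt N)}{\Theta(0,0)}=\mathrm{Re}(c_N\zeta_0)+k|\zeta_0|^2+o(1).
\end{equation}

For diagonal traceless $\zeta,\eta$ let $\mathcal F_N(\zeta,\eta)=\Theta(\zeta/\sqrt N,\eta/\sqrt N)/\Theta(0,0)$. In a product of expressions \eqref{norm} over $\zeta_0=\zeta_1,\dots,\zeta_k$ the linear terms cancel. Thus
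\[
\Phi_N(\zeta)=e^{-\Tr\zeta\zeta^*+o(1)}\mathcal F_N(\zeta,\zeta^*).
\]
For the same reason, H\"older's inequality for the $2k$ determinants gives
\[
|\mathcal F_N(\zeta,\eta)|\le\exp\{(|\zeta|^2+|\eta|^2)/2+o(1)\}.
\]
So the entire functions $\mathcal F_N$ are locally bounded, and it suffices to find the limits of their Taylor coefficients.

Define $\mathsf f_{n+1}=\mathbf 1$ and $\mathsf f_j=\mathsf z_j^{-1}(1+\mathcal G_j)\mathsf f_{j+1}$. By Lemma \ref{l:step} all $\mathsf f_j$ have constant term $1$, and the Taylor polynomial of $\mathcal F_N$ of degree $m_0$ is the restriction of $\mathfrak P\mathsf f_1$ to diagonal matrices. Note that $n\sigma^2\asymp1$ and $\upsilon^2/\sigma^2=N/W^2$.

\emph{Cases (i) and (ii).} Here $\upsilon\le C\sigma$. So the bracket in \eqref{step} equals $e^{\theta_j\mathcal L/2}e^{|I_j|\mathcal V/N}+o(1/n)$, and its norm is $1+O(1/n)$. By the Markov property, $\mathfrak P\mathsf f_1$ is, up to $o(1)$, the Taylor polynomial of
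\[
\E\exp\sum_{j=1}^n\frac{|I_j|}N\Tr\big(U^*(t_j)\,\zeta\,U(t_j)\,\eta\big),\qquad t_j=\theta_1+\dots+\theta_j .
\]
In case (i) we have $t_n\le CN/W^2\to0$, and we conclude by \eqref{HCIZ}. In case (ii), Lemma \ref{l:G} gives $t_j\to\varrho(s)/2u^2$ when $\lceil sN\rceil\in I_j$. Continuity of Brownian paths and dominated convergence yield \eqref{crit}.

The same lemma shows that for $W^2\asymp N$ the functions $\mathsf R_{\lceil sN\rceil}$ are within $o(1)$ of a bounded, uniformly Lipschitz family. The last statement of the theorem follows by the Arzel\`a--Ascoli theorem.

\emph{Case (iii).} Here $\sigma/\upsilon\to0$. Write $\mathsf f^\perp=(1-\mathfrak P)\mathsf f$. From \eqref{step}, $\theta_j\asymp\upsilon^2$ and the spectral gap of $\mathcal L$ we get
\[
\|\mathsf f_j\|^2\le(1+C\sigma^2)\|\mathsf f_{j+1}\|^2-c\upsilon^2\|\mathsf f_{j+1}^\perp\|^2 .
\]
Hence $\|\mathsf f_j\|\le C$ and $\upsilon^2\sum_j\|\mathsf f_j^\perp\|^2\le C$. By Cauchy--Schwarz, $\sum_j\|\mathsf f_j^\perp\|\le C/(\sigma\upsilon)$. Since $\zeta$ is traceless, $\mathfrak P\mathcal V\mathfrak P=0$. Therefore
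\[
\|\mathfrak P\mathsf f_1-\mathbf 1\|\le\sum_j\Big(\big(C\sigma^2+o(\sigma\upsilon)\big)\|\mathsf f_{j+1}^\perp\|+o(\sigma^2)\Big)\le C\sigma/\upsilon+o(1)\to0 .
\]
Thus $\mathcal F_N\to1$, which is (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:conv}]
Let $\tilde J$ be the matrix \eqref{conv} built from the probability distribution $\tilde{\mathsf j}(y)=\mathsf D^{-1}\sum_{w>|y|}(w-|y|)\mathsf j(w)$. Then $1-J=\mathsf D\tilde J(-\Delta)$. The function $g_y=\min\{x,y\}$ satisfies $-\Delta g=\delta_x-\delta_1$. So for $f=\tilde J(\delta_x-\delta_1)$ we have
\[
(f,(1-J)^{-1}f)=(f,g)/\mathsf D=(x+O(W))/\mathsf D .
\]
As $\mathsf D\asymp W^2$, \eqref{dual} gives $\mathsf R_x=x/\mathsf D+o(1)$, and so $\varrho(s)=s/\kappa_*^2$.

Let $k=2$, $\zeta=\zeta_1\sigma_3$ with $\sigma_3=\mathrm{diag}\{1,-1\}$, and $x=\frac12\Tr U^*\sigma_3U\sigma_3$. Then $\Tr U^*\zeta U\zeta^*-\Tr\zeta\zeta^*=2|\zeta_1|^2(x-1)$. Under Haar measure $x$ is uniform on $[-1,1]$. On functions of $x$ the generator $\frac12\sum\partial_m^2$ acts as $\frac d{dx}(1-x^2)\frac d{dx}$. Since $t(s)=s/2\kappa_*^2u^2$, the Feynman--Kac formula turns \eqref{crit} into \eqref{A}.
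\end{proof}

\end{document}
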